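\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title[Quadratic maps of $\PP^2$ with large automorphism group]
{A short proof of the classification of quadratic rational maps of $\PP^2$
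with large finite automorphism group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be algebraically closed of characteristic $0$. Manes and Silverman
classified the semistable dominant quadratic maps
$f:\PP^2_K\dashrightarrow\PP^2_K$ with $3\le\#\Aut(f)<\infty$ by a long case
analysis, part of which needs a computer. We give a short proof that can be
checked by hand. The group $\Aut(f)$ lifts canonically to $\GL_3(K)$, only
seven abelian groups of order at least $3$ can lie in the lift, and Sylow's
theorems then determine the whole group. Semistability turns out to follow
from the other hypotheses. We also correct a few entries of the original
table.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $K$ be an algebraically closed field of characteristic $0$, and let $W$ be
the space of triples $F=(F_1,F_2,F_3)$ of quadratic forms over $K$ in the
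variables $(X,Y,Z)=(X_1,X_2,X_3)$. A point $f=[F]$ of $\Rat_2^2:=\PP(W)$ gives a
rational self-map of $\PP^2$, which has degree $2$ when the $F_k$ have no common
factor. For $\varphi\in\PGL_3(K)$ we put $f^\varphi=\varphi^{-1}\circ f\circ\varphi$.

\begin{definition}
Let $\Aut(f)=\{\varphi\in\PGL_3(K):f^\varphi=f\}$. We call $f$, or $F$,
\emph{admissible} if $f$ is dominant of degree $2$ and $\Aut(f)$ is finite.
\end{definition}

Our aim is a short proof of the classification, due to Manes and
Silverman~\cite{MS}, of the semistable admissible maps with at least three
automorphisms. Let $\zeta_n$ be a primitive $n$th root of unity, write
$\omega=\zeta_3$ and $i=\zeta_4$, and consider the following subgroups of $\PGL_3(K)$:
\begin{equation}\label{eq:five}
\begin{gathered}
\Gcal_3=\langle\diag(1,\omega,\omega^2)\rangle,\qquad
\Gcal_4=\langle\diag(1,i,-1)\rangle,\qquad
\Gcal_{2,2}=\{\diag(1,\pm1,\pm1)\},\\
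\Gcal_5=\langle\diag(1,\zeta_5,\zeta_5^3)\rangle,\qquad
\Gcal_7=\langle\diag(1,\zeta_7,\zeta_7^3)\rangle.
\end{gathered}
\end{equation}
We write $N(\Gcal)$ for the normalizer of $\Gcal$ in $\PGL_3(K)$. The next three
statements are the main results of~\cite{MS}, with the semistability hypothesis
removed and with the table amended as in Remark~\ref{rem:changes}.

\begin{theorem}\label{thm:1}
Let $f$ be admissible, and let $\Gcal\subseteq\Aut(f)$ be a subgroup of order at
least $3$. Then some conjugate of $\Gcal$ contains one of the
groups~\eqref{eq:five}.
\end{theorem}

\begin{theorem}\label{thm:2}
Let $\Gcal$ be one of the groups~\eqref{eq:five}.
\begin{enumerate}
\item Every admissible $f$ with $\Gcal\subseteq\Aut(f)$ is $N(\Gcal)$-conjugate
to a map listed under $\Gcal$ in Table~\ref{tab:main}. That map is unique up to
the relation $\sim$ shown there.
\item Every map in Table~\ref{tab:main} is admissible and has the properties
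shown in its row. In particular, it is semistable.
\end{enumerate}
\end{theorem}

\begin{table}[p]
\footnotesize
\[
\begin{array}{|c|c|c|c|c|c|c|c|c|}\hline
\text{Type}&\text{Parameters}&\Aut&\dim&\text{Stability}&\#I&\Crit&\lambda_1&\lambda_2\\ \hline\hline
\multicolumn{9}{|l|}{\Gcal_3:\ [X^2+bYZ,\,Z^2+dXY,\,Y^2+gXZ],\quad (b,d,g)\sim(b,g,d)}\\ \hline
1.1&(2,2\omega,2\omega^2)&C_7\rtimes C_3&0&S&0&\triangle&2&4\\
1.2&(-1,-1,-1)&S_4&0&S&3&\triangle&1&1\\
1.3&(0,0,0)&S_3&0&S&0&\triangle&2&4\\
1.4&(-d^{-2},d,d)&S_3&1&S&3&\triangle&*&1\\
1.5&(b,d,d)&S_3&2&S&0&\Gamma^\dagger&2&4\\
1.6&bdg=-1&C_3&2&S&3&\triangle&*&1\\
1.7&bdg=8&C_3&2&S&0&\triangle&2&4\\
1.8&(b,d,g)&C_3&3&S&0&\Gamma^\dagger&2&4\\ \hline
\multicolumn{9}{|l|}{\Gcal_3:\ [aX^2+YZ,\,cZ^2+XY,\,Y^2+gXZ],\quad ac=0,\quad(a,c,g)\ne(0,0,0),}\\
\multicolumn{9}{|l|}{\qquad (0,c,g)\sim(0,c/g,1/g)\text{ if }cg\ne0}\\ \hline
2.1&(0,0,g)&C_3&1&SS&2&C{\cdot}L&(1+\sqrt5)/2&2\\
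2.2&(0,c,1)&S_3&1&S&1&\Gamma'&2&3\\
2.3&(0,c,0)&C_3&1&S&1&3L&2&1\\
2.4&(a,0,0)&C_3&1&SS&1&3L&2&1\\
2.5&(a,0,g)&C_3&2&SS&1&\Gamma'&2&3\\
2.6&(0,c,g)&C_3&2&S&1&\Gamma'&2&3\\ \hline
\multicolumn{9}{|l|}{\Gcal_4:\ [aX^2+Z^2,\,XY,\,Y^2+eXZ]}\\ \hline
3.1&(0,0)&C_4&0&S&1&2L{\cdot}L'&\sqrt2&2\\
3.2&(0,e)&C_4&1&S&1&C{\cdot}L&2&3\\
3.3&(a,0)&C_4&1&S&2&2L{\cdot}L'&2&2\\
3.4&(a,e)&C_4&2&S&0&\Gamma&2&4\\ \hline
\multicolumn{9}{|l|}{\Gcal_4:\ [YZ,\,X^2+cZ^2,\,XY],\quad c\ne-1,\quad c\sim1/c\text{ if }c\ne0}\\ \hline
4.2&1&S_4&0&S&3&\triangle&1&1\\
4.3&0&C_4&0&S&2&2L{\cdot}L'&1&1\\
4.4&c&C_4&1&S&3&\triangle&1&1\\ \hline
\multicolumn{9}{|l|}{\Gcal_{2,2}:\ [aX^2+Y^2-Z^2,\,XY,\,eXZ],\quad e\ne0,1,\quad(a,e)\sim(a/e,1/e)}\\ \hline
5.2&(0,-1)&S_4&0&S&3&\triangle&1&1\\
5.3&(0,e)&C_2^2&1&S&3&\triangle&1&1\\
5.5&(a,e)&C_2^2&2&S&2&C{\cdot}L&2&2\\ \hline
\multicolumn{9}{|l|}{\Gcal_{2,2}:\ [YZ,\,XZ,\,XY]}\\ \hline
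6.1&&S_4&0&S&3&\triangle&1&1\\ \hline
\multicolumn{9}{|l|}{\Gcal_5:\ [YZ,\,X^2,\,Y^2]}\\ \hline
7.1&&C_5&0&S&1&2L{\cdot}L'&\sqrt2&2\\ \hline
\multicolumn{9}{|l|}{\Gcal_7:\ [Z^2,\,X^2,\,Y^2]}\\ \hline
8.1&&C_7\rtimes C_3&0&S&0&\triangle&2&4\\ \hline
\end{array}
\]
\begin{minipage}{0.93\textwidth}
Family $n$ consists of the Types $n.m$, numbered as in~\cite{MS}. Each row is
read modulo $\sim$ and omits the earlier rows of its family. The column $\dim$
is the dimension of the image in $(\Rat_2^2)^{\rm ss}/\!/\SL_3$. The letter $S$
means stable and $SS$ strictly semistable, both for $N(\Gcal)$ and for $\SL_3$.
The set $I$ is the indeterminacy locus, $\lambda_1=\lim(\deg f^n)^{1/n}$, and
$\lambda_2$ is the topological degree. In the column for the critical curve,
$\Gamma$ is a smooth cubic, $\Gamma'$ a nodal cubic, $\triangle$ a triangle, $C$ a
smooth conic, and $L,L'$ are lines.

$\dagger$ For general parameters; Section~\ref{sec:degrees} lists the exceptions.
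\quad $*$ Not determined here or in~\cite{MS}.
\end{minipage}
\medskip
\caption{The admissible maps with at least three automorphisms}
\label{tab:main}
\end{table}

\begin{corollary}\label{cor:3}
\leavevmode
\begin{enumerate}
\item The automorphism group of an admissible map is one of
\[
C_1,\quad C_2,\quad C_3,\quad C_4,\quad C_2^2,\quad S_3,\quad
C_5,\quad S_4,\quad C_7\rtimes C_3.
\]
\item Each of these is the automorphism group of a semistable admissible map.
\item Each of the last three occurs for just one conjugacy class of admissible
maps. If $\Gcal\subset\PGL_3(K)$ is isomorphic to none of the first six, then the
admissible maps with $\Gcal\subseteq\Aut(f)$ form finitely many
$N(\Gcal)$-conjugacy classes.
\item If $f$ is a morphism of degree $2$, then $\Aut(f)$ contains neither $C_2^2$
nor $C_5$.
\end{enumerate}
Thus admissible maps have at most $24$ automorphisms, morphisms have at most
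$21$, and outside two conjugacy classes there are at most $6$.
\end{corollary}

The classification itself occupies Sections~\ref{sec:abelian}--\ref{sec:six}
and has four steps.
\begin{itemize}
\item Since $F$ is quadratic, each automorphism of $f$ has exactly one lift to
$\GL_3(K)$ that commutes with $F$. So abelian subgroups of $\Aut(f)$ can be
diagonalized, and they fix $F$ itself.
\item Dominance and finiteness leave only seven possibilities for an abelian
subgroup $H$ of order at least $3$. One argument covers all orders.
\item The normalizer of each such $H$ consists of monomial matrices. Rescaling
the variables gives the normal forms, and also the automorphisms that
normalize $H$.
\item Sylow's theorems show that $\#\Aut(f)\le6$, apart from two maps. Hence $H$
is normal, and the previous step has already found every automorphism.
\end{itemize}

\begin{remark}
The last step gives the main saving. In~\cite{MS}, the automorphisms that might
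fail to normalize $H$ are sought family by family, using the indeterminacy and
critical loci. For smooth critical cubics this takes a machine computation over
$432$ triples of flexes in one case and complex multiplication in another.
Here these searches are replaced by Proposition~\ref{prop:six}.
\end{remark}

\begin{remark}\label{rem:changes}
Table~\ref{tab:main} differs from the table in the arXiv version of~\cite{MS} in
the following ways.
\begin{enumerate}
\item Type 1.4 is given there as $(b,b^{-1},-1)$. For $b\ne-1$ these maps have
group $C_3$ and belong to Type 1.6. The birational maps of Family 1 with group
$S_3$ have parameters $(-d^{-2},d,d)$.
\item Types 1.4 and 1.6 have $\lambda_2=1$, where $4$ was expected. The value of
$\lambda_1$ for Type 2.1, suggested there by experiment, is proved here.
\item Special members of Types 1.5 and 1.8 have singular critical curves.
\item Type 7.1 is stable, and the relation $\sim$ in Family 5 holds for all $a$.
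Both facts agree with the propositions in the body of~\cite{MS}.
\end{enumerate}
\end{remark}

\section{Background}

On $\PP^1$, a quadratic morphism has automorphism group $C_1$, $C_2$ or $S_3$;
see Milnor~\cite{Mil}. A morphism of $\PP^N$ of degree $d\ge2$ has finitely many
automorphisms~\cite{PST}, and de Faria and Hutz~\cite{dFH} obtained the bound
$6d^6$ for $N=2$. Muniz and Rosas~\cite{MR} studied the parallel question for
foliations of $\PP^2$, starting from the classification of the finite subgroups
of $\PGL_3(\mathbb C)$. Their two most symmetric foliations of degree $2$ with
finite group correspond to Types 6.1 and 8.1.

The only earlier proof of Theorems~\ref{thm:1} and~\ref{thm:2} that we know is
that of~\cite{MS}. We use none of its results, but we keep its normal forms and
several of its devices. These are the sorting of monomials by eigenvalue, the
use of the critical curve for Types 6.1--8.1, the changes of variable that
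identify the exceptional maps, the positive relations that certify stability,
and the computation of $\lambda_1$ from contracted curves. The appeal to Luna's
theorem in Appendix~\ref{app} also follows~\cite{MS}, where it is credited to Knop.

The matrices commuting with $F$ are the automorphisms of the commutative
algebra whose squaring map is $F$, a point of view that goes back to
Markus~\cite{Mar}. Lifting a projective group so that it fixes an equation is a
standard method for hypersurfaces; see for example~\cite{OY}. When $F$ involves
only squares, the eigenvalue relations used in Section~\ref{sec:abelian} appear
in the work of Elduque and Labra~\cite{EL} on evolution algebras.

\section{Scope of This Paper}

We verify every column of Table~\ref{tab:main}. The table of~\cite{MS} has three
further rows, Types 4.1, 5.1 and 5.4. Their automorphism groups are infinite, so
they fall outside the theorem and we omit them. As in~\cite{MS}, we leave open
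how $\lambda_1$ depends on the parameters in Types 1.4 and 1.6.

\section{Some Abelian Subgroups of $\GL_3$}\label{sec:abelian}

For $\gamma\in\GL_3(K)$ put $F^\gamma=\gamma^{-1}\circ F\circ\gamma$, and let
$\Aut(F)=\{\gamma\in\GL_3(K):F^\gamma=F\}$.

\begin{lemma}\label{lem:lift}
If $[F']=[F]^\varphi$, then $\varphi$ has exactly one lift $\gamma\in\GL_3(K)$ with
$F'=F^\gamma$. In particular, the projection $\Aut(F)\to\Aut([F])$ is an
isomorphism.
\end{lemma}

\begin{proof}
We have $F^{\lambda\gamma}=\lambda F^\gamma$ for all $\lambda\in K^*$.
\end{proof}

Let $T=\{\diag(u,v,w)\}$ be the diagonal torus of $\GL_3(K)$. Conjugation by
$\diag(t_1,t_2,t_3)$ multiplies the coefficient of $X_iX_j$ in $F_k$ by
$t_it_j/t_k$. If that coefficient is non-zero, we call this character of $T$ a
\emph{weight} of $F$. Then $\Aut(F)\cap T$ is the common kernel of the weights.
In particular,
\begin{equation}\label{eq:three}
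\text{an admissible $F$ has at least three distinct weights.}
\end{equation}
Let $DF$ be the Jacobian matrix of $F$ and $J=\det DF$. The map $[F]$ is dominant
if and only if $J\ne0$.

\begin{proposition}\label{prop:abelian}
Let $F$ be admissible, and let $H\subseteq\Aut(F)$ be abelian of order at least
$3$. Then $H$ is conjugate in $\GL_3(K)$ to one of the seven groups in
Table~\ref{tab:groups}.
\end{proposition}

\begin{table}[ht]
\small
\[
\begin{array}{|l|c|l|}\hline
H&\text{Image}&\text{Triples fixed by }H\\ \hline\hline
H_3=\langle\diag(1,\omega,\omega^2)\rangle&\Gcal_3&(aX^2+bYZ,\ cZ^2+dXY,\ eY^2+gXZ)\\
H_4=\langle\diag(1,i,-1)\rangle&\Gcal_4&(aX^2+bZ^2,\ cXY,\ dY^2+eXZ)\\
H_4'=\langle\diag(i,-1,-i)\rangle&\Gcal_4&(aYZ,\ bX^2+cZ^2,\ dXY)\\
H_{2,2}=\{\diag(1,\pm1,\pm1)\}&\Gcal_{2,2}&(aX^2+bY^2+cZ^2,\ dXY,\ eXZ)\\
H_{2,2}'=\{\diag(\pm1,\pm1,\pm1)\}\cap\SL_3&\Gcal_{2,2}&(aYZ,\ bXZ,\ cXY)\\
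H_5=\langle\diag(\zeta_5,\zeta_5^2,\zeta_5^4)\rangle&\Gcal_5&(aYZ,\ bX^2,\ cY^2)\\
H_7=\langle\diag(\zeta_7,\zeta_7^2,\zeta_7^4)\rangle&\Gcal_7&(aZ^2,\ bX^2,\ cY^2)\\ \hline
\end{array}
\]
\caption{The seven abelian groups and their images in $\PGL_3(K)$}
\label{tab:groups}
\end{table}

\begin{proof}
We may assume that $H\subset T$. Let $\chi_1,\chi_2,\chi_3$ be the characters of $H$
given by the diagonal entries. If $X_iX_j$ occurs in $F_k$, then
$\chi_i\chi_j=\chi_k$.

\smallskip\noindent\textbf{Case 1: no $\chi_j$ is trivial.}
Then $F_k$ does not involve $X_k$. Since $J\ne0$ and $J$ is multilinear in
$F_1,F_2,F_3$, we can choose a monomial $m_k$ from each $F_k$ so that
$(m_1,m_2,m_3)$ has non-zero Jacobian. The $m_k$ are therefore distinct, and
together they involve all three variables. According as $0$, $1$, $2$ or $3$ of
them are squares, conjugation by a permutation turns $(m_1,m_2,m_3)$ into
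\[
(YZ,XZ,XY),\qquad(YZ,X^2,XY),\qquad(YZ,X^2,Y^2),\qquad(Z^2,X^2,Y^2).
\]
In the first case each $\chi_k$ is the product of the other two, so
$H\subseteq H_{2,2}'$. In the other cases $(\chi_1,\chi_2,\chi_3)$ is respectively
\[
(\chi,\chi^2,\chi^3)\text{ with }\chi^4=1,\qquad
(\chi,\chi^2,\chi^4)\text{ with }\chi^5=1,\qquad
(\chi,\chi^2,\chi^4)\text{ with }\chi^7=1,
\]
so $H$ lies in $H_4'$, $H_5$ or $H_7$. None of these four groups has a proper
subgroup of order at least $3$.

\smallskip\noindent\textbf{Case 2: some $\chi_j$ is trivial, say $\chi_1=1$.}
On the subtorus $\{\diag(1,v,w)\}$, each weight of $F$ is, up to inversion, one of
\[
1,\quad v,\quad v^2,\quad w,\quad w^2,\qquad vw,\quad v/w,\quad v^2/w,\quad w^2/v.
\]
Suppose that none of the last four occurs. As $\Aut(F)$ is finite, one of $v,v^2$
occurs, and so does one of $w,w^2$. Hence $\chi_2^2=\chi_3^2=1$ and $H=H_{2,2}$.

Otherwise, after exchanging $Y$ and $Z$ if necessary, $\chi_3=\chi_2^m$ with
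$m\in\{1,-1,2\}$. So $H$ is a cyclic subgroup, of order $n\ge3$, of the torus
$\{\diag(1,t,t^m)\}$. This torus does not fix $F$, so some weight of $F$ restricts
to $t^r$ with $r\ne0$, and $n$ divides $r$. For $m=1,-1,2$ the integer $r$ lies in
$[-1,2]$, $[-3,3]$, $[-2,4]$, respectively. Thus $(m,n)$ is $(-1,3)$, $(2,3)$ or
$(2,4)$, and $H$ is $H_3$ or $H_4$.
\end{proof}

\section{Maps with a Given Abelian Group of Automorphisms}\label{sec:normal}

By a \emph{normal form} we mean one of the triples that head the eight families of
Table~\ref{tab:main}. For now we also allow $c=-1$ in Family 4 and $e=1$ in
Family 5, and we call these extra normal forms \emph{degenerate}. They have infinite
automorphism groups, since they commute with $X\pm Z\mapsto t^{\pm1}(X\pm Z)$ and
$Y\pm Z\mapsto t^{\pm1}(Y\pm Z)$, respectively.

In each family, three terms have a prescribed coefficient $\pm1$. Their weights
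$\mu_1,\mu_2,\mu_3$ and the common kernel $H$ of these weights are shown in
Table~\ref{tab:weights}. Since $H$ is finite, the map
$(\mu_1,\mu_2,\mu_3):T\to(K^*)^3$ is onto. So whenever these three coefficients
are non-zero, conjugation by $T$ can give them the prescribed values.

\begin{table}[ht]
\small
\[
\begin{array}{|c|ccc|c|c|}\hline
\text{Family}&\mu_1&\mu_2&\mu_3&H&(n_1,n_2,n_3)\\ \hline\hline
1&u&w^2/v&v^2/w&H_3&(1,1,1)\\
2&vw/u&u&v^2/w&H_3&(1,2,0)\\
3&w^2/u&u&v^2/w&H_4&(3,7,2)\\
4&vw/u&u^2/v&uv/w&H_4'&(3,2,1)\\
5&v^2/u&w^2/u&u&H_{2,2}&(1,1,4)\\
6&vw/u&uw/v&uv/w&H_{2,2}'&(1,1,1)\\
7&vw/u&u^2/v&v^2/w&H_5&(7,6,2)\\
8&w^2/u&u^2/v&v^2/w&H_7&(1,1,1)\\ \hline
\end{array}
\]
\caption{Weights of the normal forms. The last column is used in
Section~\ref{sec:stab}.}
\label{tab:weights}
\end{table}

\begin{proposition}\label{prop:normal}
Let $H$ be one of the seven groups, and let $N(H)$ be its normalizer in $\GL_3(K)$.
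\begin{enumerate}
\item Every admissible $F$ fixed by $H$ is $N(H)$-conjugate to a normal form
from a family attached to $H$ in Table~\ref{tab:weights}.
\item Two distinct such normal forms are $N(H)$-conjugate if and only if they are
related by $\sim$.
\item If $F$ is such a normal form and lies in Families \textup{1--5}, then $H$
has index at most $2$ in $\Aut(F)\cap N(H)$. The index is $2$ in exactly these cases:
\[
\begin{array}{ll}
\text{Family 1: }d=g;&\text{Family 2: }a=0,\ c\ne0,\ g=1;\\
\text{Family 4: }c=\pm1;\qquad&\text{Family 5: }e=1\text{ or }(a,e)=(0,-1).
\end{array}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The characters $\chi_1,\chi_2,\chi_3$ of $H$ are distinct, so $N(H)$ consists of
monomial matrices. The underlying permutations must preserve the orders of the
$\chi_j$. Hence $N(H_4)=T$, while $N(H)=T\cup\tau T$ for $H=H_3$, $H_{2,2}$, $H_4'$.
Here $\tau$ exchanges $Y$ and $Z$ for the first two groups, and $X$ and $Z$ for the third.

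(a) Write $F$ as in Table~\ref{tab:groups}. It suffices to show that the three
coefficients to be normalized are non-zero, possibly after applying $\tau$. We
use~\eqref{eq:three} and the fact that no $F_k$ vanishes. This gives $abc\ne0$ for
$H_{2,2}'$, $H_5$ and $H_7$. It gives $bcd\ne0$ for $H_4$, where $a,c,e$ share the
weight $u$, and $bcde\ne0$ for $H_{2,2}$, where $a,d,e$ share the weight $u$. For
$H_4'$ it gives $ad\ne0$, and using $\tau$ we may assume that $b\ne0$.

For $H_3$, the coefficients $a,d,g$ share the weight $u$. If $ace\ne0$, we obtain
Family 1. Suppose that $ace=0$. Then $b\ne0$: this follows from $F_1\ne0$ if $a=0$,
and from~\eqref{eq:three} if $ce=0$. If $de=cg=0$, then $F_2F_3\ne0$ leaves two
options. The first is $c=e=0$, which contradicts~\eqref{eq:three}. The second is
$d=g=0$ and $ce\ne0$; then $a=0$ and $F$ does not involve $X$, which contradicts
dominance. As $\tau$ exchanges $de$ and $cg$, we may assume that $bde\ne0$, and we
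obtain Family 2. Its parameters are not all zero, since $[YZ,XY,Y^2]$ has degree $1$.

(b), (c) The condition $ace\ne0$ separates Families 1 and 2 and is preserved by
$N(H_3)$. An element of $T$ that carries a normal form to one of the same family
lies in the kernel of each $\mu_j$, that is, in $H$. So distinct normal forms are
not $T$-conjugate, and
\begin{equation}\label{eq:diag}
\Aut(F)\cap T=H\quad\text{for every normal form }F.
\end{equation}
Families 6--8 have one member each, so it remains to apply $\tau$ in Families
1, 2, 4 and 5, and then to normalize again by $T$:
\[
\begin{array}{c|l|l}
\text{Family}&F^\tau&\text{New parameters}\\ \hline
1&(X^2+bYZ,\ Z^2+gXY,\ Y^2+dXZ)&(b,g,d)\\
2&(aX^2+YZ,\ Z^2+gXY,\ cY^2+XZ)&(0,c/g,1/g)\text{ if }cg\ne0\\
4&(YZ,\ cX^2+Z^2,\ XY)&1/c\text{ if }c\ne0\\
5&(aX^2-Y^2+Z^2,\ eXY,\ XZ)&(a/e,1/e)
\end{array}
\]
When the stated condition fails, $F^\tau$ is not $T$-conjugate to a normal form.
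This proves (b). The index in (c) is $2$ exactly when the new parameters exist
and equal the old ones.
\end{proof}

\section{Maps with More Than Six Automorphisms}\label{sec:six}

We name the normal forms of Families 6, 7 and 8:
\[
\sigma=(YZ,XZ,XY),\qquad\rho=(YZ,X^2,Y^2),\qquad\kappa=(Z^2,X^2,Y^2).
\]

\begin{lemma}\label{lem:monomial}
We have $\Aut(\sigma)\cong S_4$, $\Aut(\rho)\cong C_5$ and
$\Aut(\kappa)\cong C_7\rtimes C_3$.
\end{lemma}

\begin{proof}
If $\gamma\in\Aut(F)$, then $DF(\gamma x)=\gamma\,DF(x)\,\gamma^{-1}$, so $\gamma$ preserves
the forms $J$ and $\tr\bigl((DF)^2\bigr)$. For $\rho$ these are $4XY^2$ and $4XZ$.
Hence $\gamma$ is diagonal, and $\Aut(\rho)=H_5$ by~\eqref{eq:diag}.

For $\sigma$ and $\kappa$, the form $J$ is a non-zero multiple of $XYZ$, so $\gamma$ is
monomial, and its permutation preserves the set of terms of $F$. All permutations
fix $\sigma$. The even permutations fix $\kappa$, and the odd ones change its set of
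terms. By~\eqref{eq:diag}, $\Aut(\sigma)=H_{2,2}'\rtimes S_3\cong S_4$ and
$\Aut(\kappa)=H_7\rtimes C_3$.
\end{proof}

\begin{lemma}\label{lem:four}
Types \textup{4.2} and \textup{5.2} are conjugate to $\sigma$. If $F$ is admissible
and not conjugate to $\sigma$, then every subgroup of order $4$ of $\Aut(F)$ is its
own normalizer.
\end{lemma}

\begin{proof}
In the coordinates $(Y,U,V)$ with $U=X+iZ$ and $V=Z+iX$, Type 4.2 becomes
$(-iUV,YV,YU)$, which is $T$-conjugate to $\sigma$. In the coordinates $(X,U,V)$ with
$U=Y+Z$ and $V=Y-Z$, Type 5.2 becomes $(UV,XV,XU)$. The other cases of index $2$
in Families 3--5 are degenerate, so the second statement follows from
Propositions~\ref{prop:abelian} and~\ref{prop:normal}.
\end{proof}

\begin{proposition}\label{prop:six}
If $F$ is admissible and is conjugate to neither $\sigma$ nor $\kappa$, then
$\#\Aut(F)\le6$.
\end{proposition}

\begin{proof}
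Let $G=\Aut(F)$. If a prime $p\ge5$ divides $\#G$, then $F$ is conjugate to $\rho$ by
Propositions~\ref{prop:abelian} and~\ref{prop:normal}(a), and $\#G=5$. Suppose that
there is no such prime. A subgroup of order $9$ would be abelian, which
Proposition~\ref{prop:abelian} excludes. A subgroup of order $8$ would normalize a
subgroup of order $4$, which Lemma~\ref{lem:four} excludes. So $\#G$ divides $12$.

Suppose that $\#G=12$. By Proposition~\ref{prop:normal}(c), the normalizer of a
subgroup of order $3$ has order at most $6$. There are therefore four such
subgroups, and eight elements of order $3$. The other four elements form the only
Sylow $2$-subgroup, which is then normal. This contradicts Lemma~\ref{lem:four}.
\end{proof}

\begin{proposition}\label{prop:aut}
If a normal form $F$ is admissible, then $\Aut(F)$ is the group shown in
Table~\ref{tab:main}.
\end{proposition}

\begin{proof}
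Lemma~\ref{lem:monomial} covers Families 6--8, so let $F$ lie in Families 1--5, with
group $H$. If $F$ is conjugate to neither $\sigma$ nor $\kappa$, then $H$ has index at
most $2$ in $\Aut(F)$ by Proposition~\ref{prop:six}. So $\Aut(F)\subset N(H)$, and
Proposition~\ref{prop:normal}(c) gives its order. A group of order $6$ must be $S_3$,
by Proposition~\ref{prop:abelian}.

It remains to locate the conjugates of $\sigma$ and $\kappa$. The group $\Aut(\kappa)$ has
odd order, and no subgroup of order $4$ of $S_4$ is its own normalizer. So in
Families 3--5 we find only Types 4.2 and 5.2. The subgroups of order $3$ of
$\Aut(\sigma)$ are conjugate, by Sylow's theorem, and likewise for $\Aut(\kappa)$. Hence
each of the two maps accounts for exactly one $N(H_3)$-conjugacy class in
Families 1 and 2. To find it, write $\sigma$ and $\kappa$ in variables $x,y,z$, and pass
to the coordinates
\[
X=x+y+z,\qquad Y=x+\omega y+\omega^2z,\qquad Z=x+\omega^2y+\omega z.
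\]
Up to the factor $1/3$, the two maps become
\[
(X^2-YZ,\ Z^2-XY,\ Y^2-XZ),\qquad
\bigl(X^2+2YZ,\ \omega(Z^2+2XY),\ \omega^2(Y^2+2XZ)\bigr).
\]
The first is Type 1.2. Conjugating the second by $\diag(1,v,v^{-1})$ with
$v^3=\omega$ gives Type 1.1.
\end{proof}

\section{Diagonal Stability and Finiteness}\label{sec:stab}

We now turn to the converse and show that the listed maps are semistable and have
finite automorphism groups. Let $\Dcal=T\cap\SL_3$. Each group $\Gcal$
in~\eqref{eq:five} has the three coordinate points as its only fixed points, so the
identity component of $N(\Gcal)$ is the image of $\Dcal$. Thus $N(\Gcal)$-stability
means $\Dcal$-stability. By the Hilbert--Mumford criterion
\cite[Theorem~2.1]{GIT}, $F$ is $\Dcal$-stable if and only if every non-trivial
one-parameter subgroup of $\Dcal$ acts on the terms of $F$ with exponents of both
signs. It is $\Dcal$-semistable if and only if the exponents are never all positive.

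\begin{lemma}\label{lem:stable}
The normal forms of Family \textup{2} with $c=0$ are $\Dcal$-semistable but not
$\Dcal$-stable. All other normal forms are $\Dcal$-stable.
\end{lemma}

\begin{proof}
In each row of Table~\ref{tab:weights}, the product
$\mu_1^{n_1}\mu_2^{n_2}\mu_3^{n_3}$ is a power of $uvw$. So if $\mu_j$ restricts to
$t^{r_j}$ on a non-trivial one-parameter subgroup of $\Dcal$, then
\begin{equation}\label{eq:relation}
n_1r_1+n_2r_2+n_3r_3=0.
\end{equation}
The $r_j$ are not all zero, because $H$ is finite. This gives semistability, and it
gives stability when all $n_j$ are positive. A member of Family 2 with $c\ne0$ has the
three weights listed for Family 1, so it is stable too. If $c=0$, then
$\diag(1,t,t^{-1})$ acts with exponents $0$ and $3$ only.
\end{proof}

\begin{proposition}\label{prop:finite}
A normal form with infinite automorphism group is degenerate.
\end{proposition}

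\begin{proof}
The Lie algebra of $\Aut(F)$ consists of the matrices $A$ that annihilate $F\in W$,
that is,
\begin{equation}\label{eq:lie}
DF(x)\,Ax=A\,F(x).
\end{equation}
It is non-zero and stable under conjugation by $H$, so it contains a common
eigenvector $A\ne0$ of $H$. Thus $\chi_i/\chi_j$ is the same character for all non-zero
entries $A_{ij}$. The $\chi_j$ are distinct, and $A$ is not diagonal
by~\eqref{eq:diag}. So $A$ has zero diagonal and at most one non-zero entry in each
row and column. This leaves three cases.

\smallskip\noindent\textbf{Case 1: the entries of $A$ form a $3$-cycle.}
The eigenvalues of $A$ are $\lambda,\omega\lambda,\omega^2\lambda$ with $\lambda\ne0$. Since
$\omega^i+\omega^j-\omega^k$ is never zero, $A$ acts invertibly on $W$. This is a
contradiction.

\smallskip\noindent\textbf{Case 2: the non-zero entries are $A_{ij}$ and $A_{ji}$.}
Then $\chi_i/\chi_j$ has order $2$, so $F$ lies in Families 3--6. Let $k$ be the third
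index. In suitable coordinates $X_k$, $U=X_i+\beta X_j$, $V=X_i-\beta X_j$, we have
$A=\diag(0,\lambda,-\lambda)$ with $\lambda\ne0$, so $F$ takes the shape
$(*X_k^2+*UV,\ *X_kU,\ *X_kV)$. In the original coordinates, therefore, $X_k$ divides
$F_i$ and $F_j$, and $X_iX_j$ does not occur in $F_k$. Only Family 4 with $k=2$ and
Family 5 with $k=1$ pass this test. For Family 4 we have $Ax=(pZ,0,qX)$, and the
first two coordinates of~\eqref{eq:lie} give $p=q$ and $p+cq=0$, so $c=-1$. For
Family 5 we have $Ax=(0,pZ,qY)$, and the second coordinate gives $e=1$.

\smallskip\noindent\textbf{Case 3: $A$ is nilpotent.}
Permuting and rescaling the basis makes $A$ a Jordan matrix. So $A$ is the raising
operator of a copy of $\mathfrak{sl}_2$ whose semisimple element $h$ is diagonal.
Since $A$ annihilates $F$, each non-zero $h$-eigencomponent of $F$ is a highest
weight vector and has non-negative eigenvalue. Thus $F$ is not $\Dcal$-stable, and
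it lies in Family 2 with $c=0$. Now~\eqref{eq:relation} forces $h$ to be a multiple of
$\diag(0,1,-1)$. The component of $F$ with eigenvalue $0$ is
$F_0=(aX^2+YZ,XY,gXZ)$, and being a highest weight vector, it is
$\mathfrak{sl}_2$-invariant. If $A$ has rank $1$, then $\mathfrak{sl}_2$ acts on $Y,Z$
alone, and $aX^2+YZ$ is not invariant. If $A$ has rank $2$, then $K^3$ is irreducible and
$\operatorname{Sym}^2K^3$ has irreducible summands of dimensions $5$ and $1$, so $W$
has no non-zero invariants. Either way we have a contradiction.
\end{proof}

\section{Proof of Theorems~\ref{thm:1} and~\ref{thm:2} and of Corollary~\ref{cor:3}}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
The group $\Gcal$ has a subgroup whose order is $4$ or an odd prime. This subgroup
is abelian. Lift it by Lemma~\ref{lem:lift} and apply
Proposition~\ref{prop:abelian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:2}]
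(a) Let $f=[F]$. By Proposition~\ref{prop:abelian}, some $\gamma$ conjugates the lift
of $\Gcal$ in $\Aut(F)$ to a group $H$ of Table~\ref{tab:groups}. The five
groups~\eqref{eq:five} are pairwise non-isomorphic, so $H$ has image $\Gcal$, and the
image of $\gamma$ lies in $N(\Gcal)$. Proposition~\ref{prop:normal}(a) now gives the
normal form. If two normal forms listed under $\Gcal$ are $N(\Gcal)$-conjugate, then
the conjugating matrix supplied by Lemma~\ref{lem:lift} carries one lift of $\Gcal$
to the other. The groups $H_4$ and $H_{2,2}$ fix a non-zero vector, while $H_4'$ and
$H_{2,2}'$ do not. So the two lifts are equal, and
Proposition~\ref{prop:normal}(b) applies.

(b) The formulas of Section~\ref{sec:degrees} show that each listed map has $J\ne0$
and that its coordinates have finitely many common zeros in $\PP^2$. It is thus
dominant of degree $2$, and it is admissible by Proposition~\ref{prop:finite}.
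Proposition~\ref{prop:aut} gives its group, and Lemma~\ref{lem:stable} its
$N(\Gcal)$-stability. The last four columns are computed in
Section~\ref{sec:degrees}. The dimensions and $\SL_3$-stability are treated in
Appendix~\ref{app}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:3}]
The two theorems give (a), the first sentence of (c), and (b) for groups of order at
least $3$. For the rest of (b), consider
\[
(X^2,\ X^2+Y^2,\ Y^2+Z^2)\qquad\text{and}\qquad(X^2,\ X^2+Y^2,\ X^2+Z^2).
\]
These are morphisms, so they have non-zero resultant and are semistable. Both have
$J=8XYZ$, so their automorphisms are monomial. The term $X_k^2$ in each $F_k$ forces
these to be permutation matrices. The groups are therefore $C_1$ and $C_2$.

In the second sentence of (c), we have $f=f_0^\varphi$ with $f_0$ one of $[\sigma]$,
$[\rho]$, $[\kappa]$. There are finitely many choices for the subgroup
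$\varphi\Gcal\varphi^{-1}$ of $\Aut(f_0)$, and each determines the coset
$\varphi N(\Gcal)$. For (d), a morphism of degree $2$ has finite automorphism
group~\cite{PST} and so is admissible, but Families 5--7 contain no morphisms.
\end{proof}

\section{Computation of Critical Curves and Dynamical Degrees}\label{sec:degrees}

\subsection*{Critical curves and indeterminacy points}
The critical curve is $J=0$, and $I$ is the set of common zeros of the $F_k$. Both
are evident for $\sigma$, $\rho$ and $\kappa$. For the other families we find:
\[
\begin{array}{c|l|l}
&J/2&I\\ \hline
1&dgX^3+bdY^3+bgZ^3-(4+bdg)XYZ&\text{see below}\\
2&agX^3+Y^3+cgZ^3-gXYZ&[1,0,0]\text{ if }a=0;\ \ [0,0,1]\text{ if }c=0\\
3&aeX^3+2Y^2Z-eXZ^2&Y=eXZ=aX^2+Z^2=0\\
4&Y(X^2+cZ^2)&[0,1,0];\ \ Y=X^2+cZ^2=0\\
5&eX(aX^2-Y^2+Z^2)&[0,1,\pm1];\ \ [1,0,0]\text{ if }a=0
\end{array}
\]
The entries of Table~\ref{tab:main} for Families 2--5 can be read off directly.

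In Family 1 put $s=bdg$. No coordinate of a point of $I$ can vanish, so multiplying
the equations $X^2=-bYZ$, $Z^2=-dXY$, $Y^2=-gXZ$ gives $s=-1$. In that case $I$
consists of the three points $[1,-z^2/d,z]$ with $z^3=d/b$. If $s\ne0$, the critical
curve rescales to the Hesse cubic $X^3+Y^3+Z^3=\delta XYZ$ with
$\delta^3=(4+s)^3/s^2$. This is a triangle if $\delta^3=27$ and is smooth otherwise. Since
\[
(4+s)^3-27s^2=(s+1)(s-8)^2,
\]
the triangles occur for $s=-1$ and $s=8$. If exactly one of $b,d,g$ vanishes, the
curve is a smooth conic and a line. If two or more vanish, it is $XYZ=0$.

\subsection*{Maps whose degrees are immediate}
Morphisms have $(\lambda_1,\lambda_2)=(2,4)$, and the conjugates of the involution
$[\sigma]$ have $(1,1)$. In the chart $Z=1$, Family 4 and the maps of Family 5 with
$a=0$ are
\[
(x,y)\mapsto\Bigl(\frac1x,\frac{x^2+c}{xy}\Bigr)\qquad\text{and}\qquad
(x,y)\mapsto\Bigl(\frac{y^2-1}{ex},\frac ye\Bigr).
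\]
Up to the order of the variables, each has the form $(x,y)\mapsto(m(x),r(x)/y)$ with
$m$ a M\"obius map. Its $n$th iterate is $(m^{\circ n}(x),r_n(x)y^{\pm1})$ with
$\deg r_n\le2n$, so $\lambda_1=\lambda_2=1$.

For a monomial map, $\lambda_2$ is the absolute value of the determinant of the
exponent matrix, and $\lambda_1$ is its spectral radius~\cite{HP}. Types 3.1 and 7.1
have exponent matrices
$\left(\begin{smallmatrix}0&-2\\1&-1\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&-1\\2&-2\end{smallmatrix}\right)$. Both have determinant
$2$ and non-real eigenvalues, so $(\lambda_1,\lambda_2)=(\sqrt2,2)$.

\subsection*{The remaining topological degrees}
By B\'ezout's theorem $1\le\lambda_2\le4-\#I$, which settles Types 1.4 and 1.6. The
upper bound is attained if at each point of $I$ two of the conics $F_k=0$ meet
transversally. This holds for Types 2.1, 2.2, 2.5, 2.6, 3.2, 3.3 and 5.5. Types 2.3
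and 2.4 send $[x,1,z]$ to $[z,cz^2+x,1]$ and $[ax^2+z,x,1]$, so they are birational.

\subsection*{The remaining dynamical degrees}
We use a standard criterion~\cite{FS,DF}. Let $f$ be a dominant rational self-map of
a smooth projective surface. If no curve is contracted to a point whose forward
orbit meets the indeterminacy locus, then $(f^n)^*=(f^*)^n$ on divisor classes for
all $n$. For our maps of $\PP^2$ this condition gives $\lambda_1=2$.

An irreducible contracted curve lies on two independent conics of the net spanned by
the $F_k$. It is therefore a line, and it is a component of $J=0$. Types 2.2, 2.5 and
2.6 have no critical line, and in Types 3.2 and 3.3 the line $Z=0$ is not contracted.
The line $Y=0$ in Types 2.4 and 3.3, and the line $X=0$ in Type 5.5, go to the fixed
point $[1,0,0]$. In Type 2.3 the line $Y=0$ goes into the $2$-cycle
$\{[0,1,0],[0,0,1]\}$. So all of these types have $\lambda_1=2$.

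In Type 2.1 the only contracted curve is $L=\{Y=0\}$, and its image is $[0,0,1]\in I$.
Blow up this point, and let $E$ be the exceptional curve and $\ell$ the class of a
line. The formula $f[x,y,1]=[y,xy,y^2+gx]$ shows that the lifted map sends $E$ onto the
strict transform of $L$, and the latter onto $E$ with multiplicity one. So it contracts
no curve, and $f^*\ell=2\ell-E$ and $f^*E=\ell-E$. The characteristic polynomial of
$f^*$ is $t^2-t-1$. Hence the degrees of the iterates are the Fibonacci numbers
$2,3,5,8,\dots$, and $\lambda_1=(1+\sqrt5)/2$.

\appendix
\section{From the Diagonal Torus to $\SL_3$}\label{app}

This appendix is needed only to interpret the table in the quotient by $\SL_3$.
Luna's theorem~\cite{Luna} concerns a reductive group $R$ acting on an affine variety
$W$ over $K$, and a reductive subgroup $H\subseteq R$ with normalizer $N$. It says that
$W^H/\!/N\to W/\!/R$ is finite, and that a point of $W^H$ has closed $R$-orbit if and only
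if it has closed $N$-orbit.

We apply it with $H$ from Table~\ref{tab:groups} and $R=H\cdot\SL_3$. The identity
components of $R$ and $N$ are $\SL_3$ and $\Dcal$, so the graded restriction map
$K[W]^{\SL_3}\to K[W^H]^{\Dcal}$ is finite. Hence semistability for $\Dcal$ and for
$\SL_3$ agree on $W^H$, and the map
\[
\PP(W^H)^{\rm ss}/\!/\Dcal\longrightarrow(\Rat_2^2)^{\rm ss}/\!/\SL_3
\]
is finite. A non-zero vector is stable when its orbit is closed and its stabilizer is
finite, so the two notions of stability also agree for admissible maps.

Distinct normal forms in one row of Table~\ref{tab:main} have distinct images in the
left-hand quotient. For stable rows this holds because they are not $T$-conjugate.
For Family 2 with $c=0$, the $\Dcal$-invariants $bd^2$, $abd$, $bdg$, in the notation
of Table~\ref{tab:groups}, take the values $1$, $a$, $g$. So the dimension of each row
is its number of free parameters, as stated in Table~\ref{tab:main}.

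\begin{thebibliography}{99}

\bibitem{dFH}
J.~A. de Faria and B.~Hutz,
\emph{Automorphism groups and invariant theory on $\PP^N$}, arXiv:1509.06670.

\bibitem{DF}
J.~Diller and C.~Favre,
\emph{Dynamics of bimeromorphic maps of surfaces},
Amer. J. Math. \textbf{123} (2001), 1135--1169.

\bibitem{EL}
A.~Elduque and A.~Labra,
\emph{Evolution algebras and graphs}, arXiv:1312.4685.

\bibitem{FS}
J.~E. Forn\ae ss and N.~Sibony,
\emph{Complex dynamics in higher dimension. II},
Modern Methods in Complex Analysis, Ann. of Math. Stud. \textbf{137},
Princeton Univ. Press, 1995, 135--182.

\bibitem{HP}
B.~Hasselblatt and J.~Propp,
\emph{Degree-growth of monomial maps},
Ergodic Theory Dynam. Systems \textbf{27} (2007), 1375--1397.

\bibitem{Luna}
D.~Luna,
\emph{Adh\'erences d'orbite et invariants},
Invent. Math. \textbf{29} (1975), 231--238.

\bibitem{MS}
M.~Manes and J.~H. Silverman,
\emph{A classification of degree $2$ semi-stable rational maps $\PP^2\to\PP^2$ with
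large finite dynamical automorphism group},
Ann. Fac. Sci. Toulouse Math. (6) \textbf{28} (2019), 733--811; arXiv:1607.05772.

\bibitem{Mar}
L.~Markus,
\emph{Quadratic differential equations and non-associative algebras},
Contributions to the Theory of Nonlinear Oscillations V,
Ann. of Math. Stud. \textbf{45}, Princeton Univ. Press, 1960, 185--213.

\bibitem{Mil}
J.~Milnor,
\emph{Geometry and dynamics of quadratic rational maps},
Experiment. Math. \textbf{2} (1993), 37--83.

\bibitem{GIT}
D.~Mumford, J.~Fogarty and F.~Kirwan,
\emph{Geometric Invariant Theory}, 3rd ed., Springer, 1994.

\bibitem{MR}
A.~Muniz and R.~Rosas,
\emph{Foliations on the projective plane with finite group of symmetries},
arXiv:1806.02844.

\bibitem{OY}
K.~Oguiso and X.~Yu,
\emph{Automorphism groups of smooth quintic threefolds}, arXiv:1504.05011.

\bibitem{PST}
C.~Petsche, L.~Szpiro and M.~Tepper,
\emph{Isotriviality is equivalent to potential good reduction for endomorphisms of
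$\PP^N$ over function fields},
J. Algebra \textbf{322} (2009), 3345--3365.

\end{thebibliography}

\end{document}
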